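\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\op}{\mathrm{op}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of It\^{o}'s theorem for skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsang extended It\^{o}'s theorem on products of two abelian groups by showing that a skew brace $A$ is meta-trivial if it is a product of two trivial sub-skew braces, each of which is a left and right ideal in the opposite skew brace. We shall give a short and self-contained proof. The idea is to show that the lambda action of $A$ on $A*A$ is a homomorphism for both group operations, which forces $A*A$ to act trivially on itself.
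\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a set carrying two group structures $\cdot$ and $\circ$. Following \cite{GV}, we call $A=(A,\cdot,\circ)$ a \emph{skew brace} if
\[ a\circ (bc) = (a\circ b)\,a^{-1}(a\circ c)\quad\mbox{for all }a,b,c\in A.\]
The two groups then share their identity $1$. The inverses of $a$ for $\cdot$ and $\circ$ are written $a^{-1}$ and $\overline{a}$, respectively. Put
\[ a*b = a^{-1}(a\circ b)\,b^{-1},\]
and let $A'=A*A$ be the subgroup of $(A,\cdot)$ that these elements generate. A skew brace is \emph{trivial} when its two operations coincide, and $A$ is \emph{meta-trivial} when they coincide on $A'$.

By a \emph{sub-skew brace} we mean a subset which is a subgroup for both operations. A subgroup $I$ of $(A,\cdot)$ is called a \emph{left ideal} (respectively, \emph{right ideal}) if it contains $a*x$ (respectively, $x*a$) whenever $a\in A$ and $x\in I$. Reversing the operation $\cdot$ while keeping $\circ$ produces the \emph{opposite} skew brace $A^{\op}$ of Koch and Truman \cite{KT}.

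Our aim is to give a simple proof of the following result of Tsang \cite[Theorem 1.5]{Tsang}.

\begin{thm}\label{thm:main}
Suppose that $B$ and $C$ are sub-skew braces of a skew brace $A$, with $A=BC$ or $A=B\circ C$, and that each of $B$ and $C$ is
\begin{enumerate}[$(1)$]
\item trivial as a skew brace,
\item a left ideal as well as a right ideal in $A^{\op}$.
\end{enumerate}
Then $A$ is meta-trivial.
\end{thm}

Every group becomes a skew brace under $a\circ b=ba$. In that case $A'$ is the commutator subgroup, (1) says that the factors are abelian, and (2) is automatic. Theorem \ref{thm:main} therefore contains the theorem of It\^{o} \cite{Ito} that a product of two abelian subgroups is metabelian.

Other analogues of It\^{o}'s theorem are known, with hypotheses on $A$ in place of $A^{\op}$. Jespers, Kubat, Van Antwerpen, and Vendramin \cite[Theorem 2.5]{JKVV} treated trivial factors which are left ideals in $A$ and normal in $(A,\cdot)$. Ballester-Bolinches, Esteban-Romero, and P\'erez-Altarriba \cite[Theorem A]{BEP} treated trivial factors which are abelian groups, one of them being a left and right ideal in $A$. They apply It\^{o}'s theorem to $(A,\cdot)\rtimes(A,\circ)$, and this relies on the factors being abelian, which is not assumed in Theorem \ref{thm:main}.

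The only proof of Theorem \ref{thm:main} known to us is the original one. It first reduces the claim to generators of $A'$ in both arguments of $*$. It then expands $b*c$ as a $\circ$-product of four elements, and follows four correction terms in $B\cap C$ through a series of coset calculations \cite[Sections 6 and 7]{Tsang}. We shall avoid all of this by means of two observations about the lambda map $\lambda_a(b)=a^{-1}(a\circ b)$.
\begin{enumerate}[(i)]
\item The hypotheses imply that $\lambda_{bc}=\lambda_c\lambda_b$ and $\lambda_{cb}=\lambda_b\lambda_c$ for $b\in B$ and $c\in C$. With these formulas, It\^{o}'s two-line calculation carries over and shows that $\lambda_b$ and $\lambda_c$ commute on $A'$.
\item As a result, the map $a\mapsto\lambda_a|_{A'}$ is a homomorphism for $\cdot$ as well as for $\circ$. Any such map is trivial on $A'$, so we never need to compute the action of $b*c$.
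\end{enumerate}

\begin{remark}
No earlier result is assumed below, but several ingredients are not new. Applying two automorphisms to a commutator in both orders is the idea of It\^{o} \cite{Ito}. It was brought to skew braces in \cite[Lemma 6.3]{Tsang}, of which our Lemma \ref{lem:rules} is a variant. The proof of Lemma \ref{lem:lambda} combines the observation in \cite[Lemma 6.4]{Tsang} with the inclusion $B\cap C\subseteq\ker\lambda$, which appears in \cite[Theorem B]{BEP}. Lemmas \ref{lem:product} and \ref{lem:gen} are contained in \cite[Lemma 2.7 and Proposition 3.3]{Tsang}. For the latter, see also \cite[Lemma 2.4]{JKVV}, and the group-theoretic version \cite[Proposition 3.3]{BEP}, credited there to Cascella and Gariulo. Finally, when the trivial factors are left ideals in $A$ itself, it was noted in \cite[Lemma 2.2]{JKVV} that $\lambda_b$ and $\lambda_c$ commute on all of $A$.
\end{remark}

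\section{Basic facts about the lambda maps}

Let $A$ be any skew brace. The lambda maps of $A$ and $A^{\op}$ are given by
\[ \lambda_a(b)=a^{-1}(a\circ b)\quad\mbox{and}\quad \rho_a(b)=(a\circ b)\,a^{-1},\]
respectively; the second is denoted by $\lambda^{\op}_a$ in \cite{Tsang}. The defining relation of a skew brace says that $\lambda_a$ and $\rho_a$ are endomorphisms of $(A,\cdot)$. Hence
\begin{align*}
\lambda_a\lambda_b(c)&=\lambda_a(b)^{-1}\lambda_a(b\circ c)=\lambda_{a\circ b}(c),\\
\rho_a\rho_b(c)&=\rho_a(b\circ c)\,\rho_a(b)^{-1}=\rho_{a\circ b}(c).
\end{align*}
Since $\lambda_1=\rho_1=\id$, we recover the standard fact that $\lambda$ and $\rho$ are homomorphisms from $(A,\circ)$ to $\Aut(A,\cdot)$.

We shall always use the operation $*$ in the form
\[ a*b=\lambda_a(b)\,b^{-1}.\]
The corresponding element for $A^{\op}$ is $b^{-1}\rho_a(b)$. Thus, a subgroup $I$ of $(A,\cdot)$ is a left ideal in $A^{\op}$ precisely when $\rho_a(I)=I$ for all $a\in A$. It is a right ideal in $A^{\op}$ precisely when $a^{-1}\rho_x(a)\in I$ for all $a\in A$ and $x\in I$.

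\section{Calculations with the two factors}

From now on, let $A$, $B$, and $C$ be as in Theorem \ref{thm:main}. By condition (1), the automorphism $\lambda_b$ fixes $B$ pointwise for $b\in B$, and $\lambda_c$ fixes $C$ pointwise for $c\in C$. In particular,
\begin{equation}\label{absorb}
x*(ab)=\lambda_x(a)\,b\,(ab)^{-1}=x*a\quad\mbox{for all }a\in A\mbox{ and }b,x\in B.
\end{equation}

\begin{lem}\label{lem:product}
We have $A=BC=CB=B\circ C$.
\end{lem}
\begin{proof}
For $b\in B$, we have $b\circ C=\rho_b(C)\,b=Cb$, and so $B\circ C=CB$. Taking inverses shows that $A=CB$ if and only if $A=BC$.
\end{proof}

The hypotheses are therefore symmetric in $B$ and $C$.

\begin{lem}\label{lem:gen}
The elements $x*y$ and $y*x$, with $x\in B$ and $y\in C$, generate $(A',\cdot)$.
\end{lem}
\begin{proof}
Since $A=B\circ C$, the group $A'$ is generated by the elements
\[ (x\circ y)*a=\lambda_x(\lambda_y(a))\,a^{-1}=(x*\lambda_y(a))\cdot(y*a)\]
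with $x\in B$, $y\in C$, and $a\in A$. By (\ref{absorb}) and $A=CB$, the first factor is $x*y_1$ for some $y_1\in C$. By symmetry, the second is $y*x_1$ for some $x_1\in B$.
\end{proof}

The next lemma supplies the formulas announced in the introduction.

\begin{lem}\label{lem:lambda}
For all $b\in B$ and $c\in C$, we have
\[ \lambda_{\rho_b(c)}=\lambda_c,\quad \lambda_{cb}=\lambda_b\lambda_c,\quad \lambda_{bc}=\lambda_c\lambda_b.\]
\end{lem}
\begin{proof}
The element $d=c^{-1}\rho_b(c)$ lies in the right ideal $B$ and in the left ideal $C$ of $A^{\op}$. So $\lambda_d$ fixes both $B$ and $C$ pointwise, whence $\lambda_d=\id$. As $\rho_b(c)=cd=c\circ d$, the first equality follows. It implies the second because $cb=b\circ\rho_{\overline{b}}(c)$, and the third holds by symmetry.
\end{proof}

We can now describe how each factor acts on the generators $x*y$.

\begin{lem}\label{lem:rules}
Let $b,x,x_1\in B$ and $c,y,y_1\in C$.
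\begin{enumerate}[$(a)$]
\item If $\lambda_b(y)\in y_1B$, then $\lambda_b(x*y)=\rho_b(x)*y_1$.
\item If $xc\in Cx_1$, then $\lambda_c(x*y)=x_1*y$.
\end{enumerate}
\end{lem}
\begin{proof}[Proof of $(a)$]
In the trivial skew brace $B$, we have $b\circ x=\rho_b(x)\,b=\rho_b(x)\circ b$. Together with (\ref{absorb}), this gives
\[ \lambda_b(x*y)=\lambda_{\rho_b(x)}(\lambda_b(y))\,\lambda_b(y)^{-1}=\rho_b(x)*\lambda_b(y)=\rho_b(x)*y_1.\qedhere\]
\end{proof}
\begin{proof}[Proof of $(b)$]
Write $xc=c_1x_1$ with $c_1\in C$. Then $\lambda_c\lambda_x=\lambda_{x_1}\lambda_{c_1}$ by Lemma \ref{lem:lambda}. Since $\lambda_c$ and $\lambda_{c_1}$ fix $y$, we obtain
\[ \lambda_c(x*y)=\lambda_c\lambda_x(y)\,y^{-1}=\lambda_{x_1}(y)\,y^{-1}=x_1*y.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For $a\in A$ and $u\in A'$, we have $\lambda_a(u)=(a*u)\,u\in A'$. Restriction thus yields a homomorphism
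\[ \mu:(A,\circ)\longrightarrow\Aut(A',\cdot);\quad a\mapsto\mu_a=\lambda_a|_{A'}.\]

\begin{lem}\label{lem:commute}
For all $b\in B$ and $c\in C$, we have $\mu_b\mu_c=\mu_c\mu_b$.
\end{lem}
\begin{proof}
Let $x\in B$ and $y\in C$. Using $A=CB$, choose $x_1\in B$ and $y_1\in C$ with
\[ xc\in Cx_1\quad\mbox{and}\quad\lambda_b(y)\in y_1B.\]
Applying the automorphism $\rho_b$ to the first relation gives $\rho_b(x)\rho_b(c)\in C\rho_b(x_1)$. Since $\lambda_c=\lambda_{\rho_b(c)}$, Lemma \ref{lem:rules} now shows that
\begin{align*}
\lambda_b\lambda_c(x*y)&=\lambda_b(x_1*y)=\rho_b(x_1)*y_1,\\
\lambda_c\lambda_b(x*y)&=\lambda_{\rho_b(c)}(\rho_b(x)*y_1)=\rho_b(x_1)*y_1.
\end{align*}
So the automorphisms $\lambda_b\lambda_c$ and $\lambda_c\lambda_b$ agree on every $x*y$, and by symmetry on every $y*x$. By Lemma \ref{lem:gen}, they agree on $A'$.
\end{proof}

Lemmas \ref{lem:lambda} and \ref{lem:commute} together give
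\[ \mu_{bc}=\mu_b\mu_c\quad\mbox{and}\quad\mu_{cb}=\mu_c\mu_b\quad\mbox{for all }b\in B\mbox{ and }c\in C.\]
Let $a\in A$, say $a=xy$ with $x\in B$ and $y\in C$. Since $bx=b\circ x$, we get
\[ \mu_{ba}=\mu_{bx}\mu_y=\mu_b\mu_x\mu_y=\mu_b\mu_a,\]
and by symmetry $\mu_{ca}=\mu_c\mu_a$. As $a$ is arbitrary, it follows that
\[ \mu_{(bc)a}=\mu_b\mu_c\mu_a=\mu_{bc}\mu_a.\]
Since $A=BC$, this says that $\mu$ is also a homomorphism on $(A,\cdot)$. Therefore
\[ \mu_{a_1*a_2}=\mu_{a_1^{-1}(a_1\circ a_2)a_2^{-1}}=\mu_{a_1}^{-1}\,(\mu_{a_1}\mu_{a_2})\,\mu_{a_2}^{-1}=\id\]
for all $a_1,a_2\in A$. The kernel of $\mu$, being a subgroup of $(A,\cdot)$, must then contain $A'$. In other words, $u\circ v=u\,\mu_u(v)=uv$ for all $u,v\in A'$, and $A$ is meta-trivial. \qed

\begin{remark}
The right ideal hypothesis was used only to obtain $\lambda_{\rho_b(c)}=\lambda_c$ and its mirror image $\lambda_{\rho_c(b)}=\lambda_b$. Theorem \ref{thm:main} therefore remains true if condition (2) is replaced by the requirement that $B$ and $C$ be left ideals in $A^{\op}$ for which these two equalities hold for all $b\in B$ and $c\in C$.
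\end{remark}

\end{document}
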